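\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\C{\mathbf{C}}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title[Equilateral central configurations]{Uniqueness and Classification of Equilateral Central Configurations of the Planar 5-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Hampton proved by computer that five masses with nonzero subset sums have finitely many central configurations forming an equilateral pentagon, for each rational potential exponent $A\ge 2$. We prove finiteness for all nonzero masses and all real $A>1$. For positive masses and real $A\ge2$ we find the optimal bound: there is at most one such configuration, except that equal masses have exactly two. We also classify these configurations for $2\le A\le A_c\approx 3.1204$, with no assumption of symmetry, which proves the conjecture of Deng and Hampton for the Newtonian case $A=3$. The threshold $A_c$ is sharp and is determined exactly. The proofs are not computer-assisted.
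\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ particles with masses $m_j$ at distinct points $q_j$ of the plane. Let $r_{j,k}=|q_j-q_k|$, and suppose that the acceleration of particle $j$ is $-\gamma_j$, where
$$\gamma_j=\sum_{k\ne j}\frac{m_k(q_j-q_k)}{r_{j,k}^A}.$$
The exponent $A=3$ gives Newtonian gravity, and $A=2$ gives the logarithmic potential of point vortices. A configuration is \emph{central} if there is a real $\lambda$ with
\begin{equation}\label{cc}
\gamma_j-\gamma_k=\lambda(q_j-q_k)\qquad\text{for all }j,k.
\end{equation}
When the total mass is nonzero this is equivalent to the usual definition in terms of the center of mass. We count labelled configurations up to similarity, including reflections.

The finiteness of the number of planar Newtonian central configurations is Smale's sixth problem \cite{smale}. Hampton and Moeckel settled it for four bodies \cite{HM}, and Albouy and Kaloshin for five bodies outside an exceptional set of masses \cite{AK}. Three recent preprints \cite{CT,LL,Tomar} announce finiteness for any five positive masses. These results do not say what the configurations are, and the upper bound given in \cite{LL} is $4^{17}$.

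Deng and Hampton \cite{DH} studied \emph{equilateral pentagons}, the five-body configurations with
$$r_{0,1}=r_{1,2}=r_{2,3}=r_{3,4}=r_{4,0}.$$
The sides are allowed to cross. Their main theorem, proved by a computation in tropical geometry, says that only finitely many of these are central when $A\ge2$ is rational and no nonempty subset of the masses has sum zero. They conjectured that real exponents can be allowed.

For positive masses they found three configurations with an axis of symmetry: the regular pentagon, the regular star, and one concave pentagon. They conjectured that there are no others, symmetric or not, when $A=3$ \cite[Conjecture 1]{DH}. They also observed numerically that further convex solutions appear at $A\approx3.12036856$. Alvarez-Ram\'irez, Gasull and Llibre \cite{AGL} gave an exact classification for $A=3$ under the assumption of an axis of symmetry.

We prove both conjectures, and for positive masses we replace finiteness by the optimal bound.
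\begin{itemize}
\item Finiteness holds for all nonzero masses and all real $A>1$ (Theorem \ref{finite}).
\item For real $A\ge2$, positive masses that are not all equal have at most one central equilateral pentagon, and equal masses have exactly two (Theorem \ref{unique}).
\item For $2\le A\le A_c$, the three configurations above are the only ones with positive masses, and this fails for every $A>A_c$ (Corollary \ref{class}).
\end{itemize}
Here $A_c$ is the positive root of
\begin{equation}\label{Ac}
\tau^{A}=1+\frac{\sqrt5}{2}A,\qquad \tau=\frac{1+\sqrt5}{2}.
\end{equation}
This root is unique by convexity, and evaluating both sides shows that $3.1<A_c<3.2$. For $A>A_c$ we classify the solutions that are not convex pentagons, but we do not obtain a list of the convex ones.

\section{Equations for equilateral central configurations}

We identify the plane with $\C$, take indices modulo $5$, and scale the sides to have length $1$. Identities for a general pentagon remain true after a cyclic shift of the indices. An equilateral pentagon is never collinear, because five numbers $\pm1$ cannot add up to zero.

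Let $u_j=q_{j+3}-q_{j+2}$ be the side opposite $q_j$. Define the turning angle $\varphi_j\in(-180\dg,180\dg)$ at $q_j$ by $u_{j+3}=e^{i\varphi_j}u_{j+2}$, and let $\theta_j=180\dg-\varphi_j$. The sum of the $\varphi_j$ is a multiple of $360\dg$. A reflection changes the signs of all the $\varphi_j$. A reflection combined with the relabelling $j\mapsto -j$ replaces $\varphi_j$ by $\varphi_{-j}$; we call this a \emph{reversal}.

With $\Delta_{j,k,l}=(q_k-q_j)\wedge(q_l-q_j)$, put
\begin{gather*}
d_j=r_{j-1,j+1}=2\cos\tfrac12\varphi_j,\qquad s_j=\Delta_{j-1,j,j+1}=\sin\varphi_j,\\
E_j=\Delta_{j,j+2,j+3},\qquad T_j=1-d_j^{-A},\qquad W_j=T_jE_j .
\end{gather*}
Expanding $E_j$ and $d_0^2=|u_4+u_0+u_1|^2$ in terms of the sides gives
\begin{gather}
E_j=s_{j\pm2}+\sin(\varphi_{j\pm1}+\varphi_{j\pm2})=d_{j\pm1}\sin(\varphi_{j\pm2}+\tfrac12\varphi_{j\pm1}),\label{E}\\
d_0^2-1=2d_2d_3\cos\tfrac12(\varphi_2+\varphi_3).\label{opp}
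\end{gather}

The wedge product of \eqref{cc} with $q_j-q_k$ is the Laura-Andoyer equation
$$L_{j,k}:\qquad \sum_{l\ne j,k}m_l\,(r_{j,l}^{-A}-r_{k,l}^{-A})\,\Delta_{j,k,l}=0 .$$
For a noncollinear configuration these equations imply \eqref{cc}. Indeed, they give $\gamma_j-\gamma_k=\lambda_{j,k}(q_j-q_k)$. The three multipliers of a nondegenerate triangle must agree, and every other point forms a nondegenerate triangle with two of its vertices.

As in \cite{DH}, the ten equations split into two groups of five. They are the cyclic shifts of $L_{4,1}$ and $L_{2,3}$, which read
\begin{gather}
m_2T_3E_4=m_3T_2E_1,\label{two}\\
m_0(T_4-T_1)E_0+m_1T_2s_2-m_4T_3s_3=0.\label{three}
\end{gather}
Eliminating the masses from the five-body equations goes back to Williams \cite{Williams}. For equilateral pentagons the result has a simple form.

\begin{lemma}\label{reduce}
Let $A>0$. An equilateral pentagon is central for the nonzero masses $m_j$ if and only if
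\begin{equation}\label{mass}
m_j=\mu\,W_jE_{j-1}E_{j+1}
\end{equation}
for some constant $\mu$, and the numbers $Y_j=W_{j+2}W_{j+3}$ are the values at the points $q_j$ of a real affine function on the plane.
\end{lemma}

\begin{proof}
We first show that \eqref{two} and its shifts force all $T_j$ and $E_j$ to be nonzero. If $T_2=0$, then $q_1,q_2,q_4$ lie on the unit circle about $q_3$. Hence $E_4\ne0$, and so $T_3=0$. Continuing around the cycle, all ten distances are equal, which is impossible. It follows that if one $E_j$ vanishes then they all do, and then the pentagon would be collinear.

The five equations \eqref{two} are therefore equivalent to \eqref{mass}. After this substitution the left side of \eqref{three} is $\mu E_0G$, where
\begin{align}
G&=W_0(E_1W_4-E_4W_1)+s_2W_1W_2-s_3W_3W_4\label{G}\\
&=-\Delta_{2,3,4}Y_1+\Delta_{1,3,4}Y_2-\Delta_{1,2,4}Y_3+\Delta_{1,2,3}Y_4.\nonumber
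\end{align}
Thus the shifts of $G$ are the maximal minors of the $5\times4$ matrix with rows $(1,\operatorname{Re}q_j,\operatorname{Im}q_j,Y_j)$. Its first three columns are independent, so the minors vanish exactly when $Y$ is affine.
\end{proof}

In particular, for a central configuration the numbers
\begin{equation}\label{V}
V_j=Y_{j+2}-Y_{j+3}=W_j(W_{j-1}-W_{j+1})
\end{equation}
are the values at the sides $u_j$ of a real linear function.

When $\sum\varphi_j=360\dg$ we will use coordinates adapted to the vertex $q_0$:
\begin{gather*}
\alpha=\frac{\varphi_2+\varphi_3}2,\quad \beta=\frac{\varphi_0}2,\quad \eta=\frac{\varphi_3-\varphi_2}2,\quad \chi=\frac{\varphi_1-\varphi_4}2,\\
\psi=\eta-\chi,\quad\sigma=\alpha+\beta,\quad b=2\cos\alpha,\quad c=\cos\chi,\quad d=d_0=2\cos\beta .
\end{gather*}
Then $\theta_4=\sigma+\chi$ and $\theta_1=\sigma-\chi$. If we rotate so that $u_0=1$, the other sides are
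\begin{equation}\label{sides}
u_1=e^{i(\eta+\alpha)},\quad u_2=-e^{i(\psi-\beta)},\quad u_3=-e^{i(\psi+\beta)},\quad u_4=e^{i(\eta-\alpha)}.
\end{equation}
The condition $\sum u_j=0$ becomes $1+be^{i\eta}=de^{i\psi}$, so
\begin{equation}\label{close}
e^{i\eta}=de^{i\chi}-b,\qquad e^{i\psi}=d-be^{-i\chi},\qquad b^2+d^2-2bdc=1.
\end{equation}
From \eqref{E} we get
\begin{equation}\label{E14}
E_1=d\sin(\alpha+\chi),\quad E_4=d\sin(\alpha-\chi),\quad E_1-E_4=bd\sin\chi .
\end{equation}
Finally, using the identity $4\sin^2\sigma=b^2+d^2-2bd\cos\sigma$,
\begin{equation}\label{p}
p:=d_1d_4=2(c-\cos\sigma),\qquad 4\sin^2\sigma-1=bdp .
\end{equation}

The hypothesis $A\ge2$ will mostly be used through the convexity of $t\mapsto t^{A/2}$, which shows that
\begin{equation}\label{secant}
\frac{1-r^{-A}}{1-r^{-2}}\quad\text{is positive and nonincreasing for } r>0,\ r\neq1 .
\end{equation}

\section{Finiteness results}

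As in \cite{HM,AK,DH}, we follow a hypothetical curve of solutions in the complex domain until it degenerates. Two observations make this short. Lemma \ref{reduce} yields algebraic equations that do not involve $A$, and only one kind of degeneration has to be excluded.

Let
$$\mathcal M_\C=\Big\{u\in(\C^*)^5:\ u_0=1,\ \sum u_j=\sum u_j^{-1}=0\Big\},$$
and let $\mathcal M$ be the subset where all $|u_j|=1$. This is the space of equilateral pentagons with collisions allowed, which is known to be a compact connected surface \cite{Havel,KM}. The differentials of the two sums are dependent only when $u_1^2=\dots=u_4^2$, and this never happens on $\mathcal M$. So $\mathcal M_\C$ is a smooth complex surface near $\mathcal M$, and $\mathcal M$ is a real-analytic manifold.

The functions $z_j=u_{j+3}/u_{j+2}$ and $x_j=(1+z_j)^2/z_j$ extend $e^{i\varphi_j}$ and $d_j^2$ to $\mathcal M_\C$. By \eqref{E}, the equations \eqref{two} become
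\begin{equation}\label{twoC}
m_jT_k(1+z_k)(z_j^2z_k-1)=m_kT_j(1+z_j)(z_k^2z_j-1),\qquad k=j\pm1 .
\end{equation}

\begin{lemma}\label{nocoll}
Fix $A>1$ and nonzero masses. Consider a sequence of points of $\mathcal M_\C$ with all $x_j\ne0$, together with complex numbers $T_j$ that satisfy \eqref{twoC} and $|1-T_j|=|x_j|^{-A/2}$. Then no $z_j$ tends to $-1$.
\end{lemma}

\begin{proof}
Suppose $z_0\to-1$. Then $T_0(1+z_0)\to\infty$, since $A>1$. Pass to a subsequence on which $z_1$ and $z_4$ converge in the Riemann sphere, and consider \eqref{twoC} with $j=0$ and $k=1$ or $4$.

If $z_k\to\infty$, then $T_k\to1$. After division by $z_k^2$ the left side is bounded and the right side is not, which is impossible. If $z_k$ has a finite limit other than $-1$, the left side is bounded, so $z_k^2z_0\to1$. Hence the limit of $z_k$ is $-1$ or $\pm i$.

It follows that $u_1/u_2$ and $u_4/u_2$ tend to fourth roots of unity $\zeta$ and $\zeta'$, while $u_3/u_2\to-1$. This gives the contradiction
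$$1=(u_1+\dots+u_4)(u_1^{-1}+\dots+u_4^{-1})\longrightarrow|\zeta+\zeta'|^2\in\{0,2,4\}.$$
\end{proof}

\begin{theorem}\label{finite}
For every real $A>1$ and any five nonzero real masses, only finitely many equilateral pentagons are central configurations.
\end{theorem}

\begin{proof}
By \eqref{mass} we have $m_{j+2}m_{j+3}E_j=\mu^2E_0E_1E_2E_3E_4\,Y_j$. So at a central configuration, $m_{j+2}m_{j+3}E_j$ is an affine function of $q_j$. This condition is the vanishing of five determinants, which are Laurent polynomials in $u$ because $\bar u_j=u_j^{-1}$. They define an algebraic subset $\mathcal Z$ of $\mathcal M_\C$.

We claim that $\mathcal Z$ does not contain $\mathcal M$. Suppose it does. On the regular pentagon and on the regular star, the $E_j$ are equal and nonzero. The discrete Fourier transform of $(m_{j+2}m_{j+3})_j$ is then supported both in $\{0,\pm1\}$ and in $\{0,\pm2\}$, so these five products are equal. Hence $E_j$ is an affine function of $q_j$ for every pentagon. This is false for the trapezoid with $q_0$ at the midpoint of $q_4q_1$, where $E_1=E_4=2E_0\ne0$.

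Since $\mathcal M$ is connected and analytic, $\mathcal Z$ contains no open subset of $\mathcal M$. Therefore $\mathcal Z$ has complex dimension at most one at each point of $\mathcal M$.

Suppose there are infinitely many solutions. They accumulate at some $u^*\in\mathcal M$, and all $x_j(u^*)$ are positive by Lemma \ref{nocoll}. Some irreducible curve in $\mathcal Z$ contains a sequence of distinct solutions tending to $u^*$. On the compact Riemann surface of this curve, a subsequence converges to a point $P$ lying over $u^*$. The functions $T_j=1-x_j^{-A/2}$ are holomorphic near $P$, so \eqref{twoC} holds identically there.

Some $z_j$ is nonconstant on this Riemann surface, and so takes the value $-1$ at a point $P'$. Continue all the $T_k$ along a path from $P$ to $P'$ that avoids the zeros and poles of the $u_k$ and $x_k$ until its endpoint. The equations \eqref{twoC} persist. Since $A$ is real, $|1-T_k|=|x_k|^{-A/2}$ on every branch. This contradicts Lemma \ref{nocoll}.
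\end{proof}

\section{The symmetric case}

From now on $A\ge2$ and the masses are positive.

We need two families of symmetric pentagons. For $1\le d\le2$, take $\alpha\in[60\dg,90\dg]$ and $\beta\in[-60\dg,60\dg]$ with $2\cos\alpha=d-1$ and $2\cos\beta=d$, and put
$$q_2,q_3=\mp\tfrac12,\qquad q_1,q_4=\mp\tfrac d2+i\sin\alpha,\qquad q_0=i(\sin\alpha+\sin\beta).$$
We call $\beta\ge0$ the \emph{convex branch} and $\beta<0$ the \emph{concave branch}. On both of them
\begin{equation}\label{symE}
\begin{gathered}
E_0=\sin\alpha+\sin\beta,\qquad E_1=d\sin\alpha,\qquad E_2=\tfrac12(dE_0+\sin\beta),\\
d_1^2=\tfrac14+E_0^2,\qquad d_2^2=1+d .
\end{gathered}
\end{equation}
We have $Y_0=W_2^2$, $Y_1=Y_4=W_1W_2$ and $Y_2=Y_3=W_0W_1$. Hence $Y$ is affine exactly when
$$H=W_2(W_2-W_1)\sin\alpha-W_1(W_2-W_0)\sin\beta$$
vanishes. After division by $E_0W_1W_2$, the equation $H=0$ becomes
\begin{equation}\label{F}
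F_1+F_2=1,\qquad F_1=\frac{T_0\sin\beta}{T_2E_2},\qquad F_2=\frac{T_2E_2}{d\,T_1E_0}.
\end{equation}
At a solution, \eqref{mass} gives
\begin{equation}\label{ratio}
\frac{m_1}{m_2}=\frac{T_1E_0}{T_2E_2}=\frac1{dF_2}.
\end{equation}

The existence and uniqueness in the next lemma are stated in \cite{DH}, where uniqueness rests on interval arithmetic, and are proved for $A=3$ in \cite{AGL}. We give a direct proof for all $A\ge 2$.

\begin{lemma}\label{K}
The concave branch contains exactly one central configuration $K_A$ with $1<d\le\sqrt2$. Its masses are positive and satisfy $m_1>m_2$. If $A\ge3$, then $m_1/m_2>1.95$.
\end{lemma}

\begin{proof}
On $[1,\sqrt2]$ the function
$$E_0=\frac{2d-1}{4(\sin\alpha+|\sin\beta|)}$$
increases from $1-\sqrt3/2$ and stays below $0.3$. Therefore $E_2$ and $T_1$ are negative, and their absolute values decrease. For $d>1$, the numbers $F_1$, $F_2$ and the masses \eqref{mass} with $\mu>0$ are all positive. By \eqref{secant},
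$$F_2\le\frac{|E_2|}{1+d}\cdot\frac{\frac14+E_0^2}{E_0(\frac34-E_0^2)}\le\frac12,$$
because both factors decrease with $d$ and their product is $\frac12$ at $d=1$. Also $|\sin\beta|>2|E_2|$, so $F_1>2T_0/T_2$ for $d>1$. Thus $F_1=0$ at $d=1$ and $F_1>1$ at $d=\sqrt2$, and \eqref{F} has a root.

For uniqueness we show that $F_1+F_2$ has positive derivative in $d$ at every root. At a root we have $F_1\ge F_2$ and $T_0<T_2/2$. By \eqref{secant}, the second inequality gives $1-d^{-2}<d/(2+2d)$. This is $d^3+2d^2-2d-2<0$, so $d<1.2$. It also gives
$$(\log T_0)'=\frac Ad\cdot\frac{1-T_0}{T_0}>\frac Ad\coth\Big(\frac A2\log d_2\Big)\ge\frac{2(2+d)}{d^2}>4,$$
since $x\coth x$ increases for $x>0$.

The logarithmic derivatives of $\sin\alpha$ and $|\sin\beta|$ are at least $-d/(4-d^2)>-\frac12$. Hence
$$\Big(\log\frac{dE_0}{|\sin\beta|}\Big)'<\frac1d+\frac2{2d-1}+1<4 .$$
Since $F_1F_2=T_0|\sin\beta|/(dE_0|T_1|)$, we obtain $(\log F_1F_2)'>0$. Moreover $(\log F_1)'>0$, because $\sin\beta/E_2$ increases and
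$$(\log T_2)'=\frac{A}{2+2d}\cdot\frac{1-T_2}{T_2}<(\log T_0)'.$$
Therefore $(F_1+F_2)'=(F_1-F_2)(\log F_1)'+F_2(\log F_1F_2)'>0$.

By \eqref{ratio}, $m_1/m_2\ge2/d>1$. Now let $A\ge3$. From $d<1.2$ we get $E_0<0.2$ and $d_1^2<0.29$, so $|T_1|>5.4$. The ratio $E_0/|E_2|$ is at least its value $(\sqrt3-1)/2>0.366$ at $d=1$. Hence $m_1/m_2>5.4\cdot0.366>1.95$.
\end{proof}

\begin{lemma}\label{bif}
If $A>A_c$, the convex branch contains a central configuration with $1<d<\tau$ and another with $\tau<d<2$. Every central configuration on this branch then has $m_1/m_2<1.95$.
\end{lemma}

\begin{proof}
For $1<d<2$ all $T_j$ and $E_j$ are positive, so each zero of $H$ is central with positive masses. At $d=2$ we have $W_1=0$, so $H>0$. At $d=1$ we have $H=W_2(W_2-E_0W_1)<0$, since $T_2<T_1$ and $E_2<E_0E_1$. The regular pentagon is $d=\tau$.

For any equilateral pentagon near the regular one, \eqref{E14} gives $W_4/W_1=f(\theta_4)/f(\theta_1)$, where
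$$f(\theta)=\frac{1-(2\sin\frac12\theta)^{-A}}{\sin(\theta-\beta)}.$$
At $\theta=108\dg$ and $\beta=36\dg$, the identity $\tan36\dg\tan72\dg=\sqrt5$ gives
$$\frac{f'}{f}=\cot72\dg\left(\frac{\sqrt5\,A}{2(\tau^A-1)}-1\right)<0 .$$
So near the regular pentagon, $W_{j-1}-W_{j+1}$ and $\theta_{j-1}-\theta_{j+1}$ have opposite signs for every $j$. On the convex branch, $\theta_0-\theta_2$ and $\theta_2-\theta_4$ both have the sign of $d-\tau$, and $W_4=W_1$. Hence $H$ has the sign of $\tau-d$ for $d$ near $\tau$, and the two zeros exist by the intermediate value theorem.

For the mass ratio, $d_1\le2$ and $d_2^2\ge2$ give $T_1/T_2\le1+2^{-A/2}<1.36$. Also
$$\frac{2E_2}{E_0}=d+\frac{\sin\beta}{\sin\alpha+\sin\beta}>1.4,$$
because $\sin\beta>0.7$ when $d\le1.4$. By \eqref{ratio}, $m_1/m_2<1.36/0.7<1.95$.
\end{proof}

\section{General equilateral pentagons}

The three types in the next lemma correspond to Regions I, II and III of \cite{DH}. We include a proof because we need the precise inequalities.

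\begin{lemma}\label{types}
Up to a reflection and a cyclic shift of the labels, a central equilateral pentagon with positive masses has one of the following types.
\begin{enumerate}
\item \emph{Convex:} $0<\varphi_j<120\dg$ for all $j$.
\item \emph{Star:} $\varphi_j>120\dg$ for all $j$.
\item \emph{Concave:} $\varphi_1,\varphi_4>120\dg$, $\ 0<\varphi_2,\varphi_3<120\dg$, $\ \varphi_2+\varphi_3<180\dg$, and $-120\dg<\varphi_0<-\frac12\max(\varphi_1,\varphi_4)$. Here $E_0,E_1,E_4>0$ and $E_2,E_3<0$.
\end{enumerate}
In the convex and concave types, $\sum\varphi_j=360\dg$.
\end{lemma}

\begin{proof}
Call the vertex $j$ \emph{wide} if $|\varphi_j|<120\dg$ and \emph{sharp} if $|\varphi_j|>120\dg$. These conditions mean $T_j>0$ and $T_j<0$. By \eqref{opp}, the vertex opposite a side $jk$ is sharp exactly when $|\varphi_j+\varphi_k|>180\dg$. By \eqref{E} and \eqref{two}, each side $jk$ satisfies
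$$T_jT_k\sin(\varphi_j+\tfrac12\varphi_k)\sin(\varphi_k+\tfrac12\varphi_j)>0 .$$
This gives three rules.
\begin{itemize}
\item[(a)] If both ends are wide, then $2\varphi_j+\varphi_k$ and $2\varphi_k+\varphi_j$ have the same sign.
\item[(b)] If both ends are sharp, then $\varphi_j$ and $\varphi_k$ have the same sign, so the opposite vertex is sharp.
\item[(c)] Suppose $j$ is sharp and $k$ is wide, say with $\varphi_j>0$. Either $\varphi_k<-\frac12\varphi_j$ and the opposite vertex is wide, or $\varphi_k+\frac12\varphi_j<180\dg<\varphi_j+\frac12\varphi_k$. In the second case $\varphi_k>0$ and the opposite vertex is sharp.
\end{itemize}
By (b), up to a shift, the set of sharp vertices is everything, is empty, or is one of $\{0\}$, $\{0,2,3\}$, $\{1,4\}$. If it is everything, (b) gives the star type.

Suppose it is empty. By \eqref{two} all the $E_j$ have one sign, say positive. Then $2\varphi_j+\varphi_{j+1}>0$ for all $j$, so $\sum\varphi_j=360\dg$. Adjacent turning angles add up to less than $180\dg$, so every $\varphi_j$ is positive.

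Suppose it is $\{0\}$, with $\varphi_0>0$. By (c), $\varphi_1$ and $\varphi_4$ lie in $(-120\dg,-\frac12\varphi_0)$. Since $|\varphi_2+\varphi_3|>180\dg$, the angles $\varphi_2,\varphi_3$ have one sign and absolute values in $(60\dg,120\dg)$. By (a) for the side $12$, they are negative. Then $-360\dg<\sum\varphi_j<-180\dg$, which is impossible.

Suppose it is $\{0,2,3\}$, with $\varphi_2,\varphi_3>0$. Rule (c) for the sides $21$ and $34$ gives $\varphi_1<0$ and $E_2=d_3\sin(\varphi_4+\frac12\varphi_3)<0$. For the side $01$ it gives $\varphi_0+\frac12\varphi_1<-180\dg$. Then $E_2=d_1\sin(\varphi_0+\frac12\varphi_1)>0$, a contradiction.

Finally suppose it is $\{1,4\}$, with $\varphi_1>0$. Rule (c) for the sides $10$, $40$, $12$, $43$, together with the fact that $0$ is wide, gives the inequalities of the concave type. With \eqref{E} it also gives the signs of the $E_j$. These inequalities place $\sum\varphi_j$ between $120\dg$ and $540\dg$.
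\end{proof}

\begin{theorem}\label{nonconvex}
For every real $A\ge2$, the only central configuration of star type is the regular star with equal masses, and the only one of concave type is $K_A$.
\end{theorem}

\begin{proof}
In the star type we have $0<\theta_j<60\dg$. By \eqref{E},
$$E_4=-d_0\cos(\theta_1+\tfrac12\theta_0),\qquad E_1=-d_0\cos(\theta_4+\tfrac12\theta_0).$$
So all the $W_j$ are positive, and $W_4/W_1=f(\theta_4)/f(\theta_1)$, where now, with $r=2\sin\frac12\theta$,
$$f(\theta)=\frac{r^{-A}-1}{\cos(\theta+\frac12\theta_0)}
=\frac{r^{-A}-1}{r^{-2}-1}\cdot\frac{2\sin(30\dg+\frac12\theta)}{r^2\cos(30\dg-\frac12\theta)}\cdot\frac{\cos(\theta+30\dg)}{\cos(\theta+\frac12\theta_0)} .$$
On $(0,60\dg)$ the three factors are positive and nonincreasing, and the second is strictly decreasing. Hence $V_0$ has the sign of $\theta_1-\theta_4$. So does $\sin\theta_2-\sin\theta_3=E_4-E_1$. Thus each $V_j$ has the sign of $\theta_{j+2}-\theta_{j+3}$.

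Summing the identities $\tan(\frac12\theta_j)(u_{j+3}-u_{j+2})=i(u_{j+3}+u_{j+2})$ gives
$$\sum_j\big(\tan\tfrac12\theta_{j+2}-\tan\tfrac12\theta_{j+3}\big)u_j=0 .$$
By \eqref{V}, the same relation holds with $V_j$ in place of $u_j$. Its terms are then nonnegative, so they all vanish and the $\theta_j$ are equal. Lemma \ref{reduce} shows that the regular star is central exactly for equal masses.

In the concave type we use the coordinates of Section 2. We have $0<\alpha<90\dg$, $|\eta|<60\dg$ and $|\chi|<30\dg$, and after a reversal we may assume $\chi\ge0$. By \eqref{close} and \eqref{E14},
$$\eta\ge0,\qquad d_1\le d_4<1,\qquad 0<T_3\le T_2,\qquad 0<E_4\le E_1 .$$
Also $W_0>0$, and the other $W_j$ are negative.

We first bound $d$. Shifting the indices of $G=0$ by $-1$ and dividing by $E_0W_3W_4$ gives
$$1=\frac{T_0}{T_3}\left(1+\frac{s_1|W_1|}{|E_3W_4|}\right)+\frac{s_2|W_2|}{E_0|W_4|}.$$
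In this equation
$$\frac{s_1|W_1|}{|E_3W_4|}=\frac{\sin\frac12\varphi_1}{\sin(|\varphi_0|-\frac12\varphi_4)}\cdot\frac{d_1|T_1|}{d_4|T_4|}\cdot\frac{E_1}{E_4}>1,$$
because $0<|\varphi_0|-\frac12\varphi_4<60\dg<\frac12\varphi_1$ and $r^{1-A}-r$ is decreasing. Hence $T_0<\frac12$, and so $d<\sqrt2$. Now \eqref{close} gives $\sin\eta=d\sin\chi<1/\sqrt2$ and $b=dc-\cos\eta<1/\sqrt2$. It follows that $bd<1<2\sin\alpha\cos\eta$.

Suppose that $\chi>0$. Then $\cot\alpha\tan\eta=bd\sin\chi/(2\sin\alpha\cos\eta)<\sin\chi$, so
\begin{equation}\label{s32}
\frac{s_3}{s_2}=\frac{\sin(\alpha+\eta)}{\sin(\alpha-\eta)}<\frac{1+\sin\chi}{1-\sin\chi}.
\end{equation}
Put $\omega=|\varphi_0|-90\dg$, which is positive because $d<\sqrt2$. Then $|E_3|=d_4\sin(\omega+\frac12\theta_4)$ and $|E_2|=d_1\sin(\omega+\frac12\theta_1)$. Since $\sin(\omega+x)/\sin x$ decreases, $E_3/E_2\le d_4^2/d_1^2$. With \eqref{secant} this gives
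\begin{equation}\label{ET}
\frac{E_3T_4}{E_2T_1}\le\frac{1-d_4^2}{1-d_1^2}
=\frac{P-2\sin\sigma\sin\chi}{P+2\sin\sigma\sin\chi}\le\frac{1-\sin\chi}{1+\sin\chi}.
\end{equation}
Here $P=2c\cos\sigma-1$ lies in $(0,1)$, and $2\sin\sigma>1$ by \eqref{p}.

Multiplying \eqref{s32} and \eqref{ET}, and using $T_3E_4\le T_2E_1$, we get $s_3W_3W_4<s_2W_1W_2$. The remaining term of $G$ is $W_0E_1E_4(T_4-T_1)$, which is positive. So $G>0$, a contradiction.

Therefore $\chi=\eta=0$. The pentagon lies on the concave branch with $1<d<\sqrt2$, and Lemma \ref{K} identifies it as $K_A$.
\end{proof}

\section{The convex case}

The three lemmas of this section concern all equilateral pentagons of convex type, central or not. The ordering \eqref{order} is known from work on pentagonal tilings \cite{HH}.

\begin{lemma}\label{geom}
A pentagon of convex type satisfies $120\dg<\varphi_j+\varphi_{j+1}<180\dg$ for all $j$, and
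\begin{gather*}
0<b<1<d,\qquad |\chi|<30\dg,\qquad 60\dg<\sigma<150\dg,\\
\cos\psi\ge c,\qquad d>\sqrt3\,b .
\end{gather*}
After a cyclic shift and possibly a reversal,
\begin{equation}\label{order}
\theta_2\ge\theta_4\ge\theta_0\ge\theta_1\ge\theta_3 .
\end{equation}
\end{lemma}

\begin{proof}
All $d_j$ exceed $1$, so \eqref{opp} gives $0<b<d^2-1$. If $b\ge1$, then \eqref{close} gives
$$2bd(c-\cos\beta)=(b-1)(b+1-d^2)\le0.$$
Then $|\chi|\ge\beta$ and $\min(\theta_1,\theta_4)=\sigma-|\chi|\le\alpha\le60\dg$, which is false. So $60\dg<\alpha<90\dg$. This proves the bounds on $\varphi_2+\varphi_3$, and hence on every adjacent sum. The bounds on $\chi$ and $\sigma$ follow.

Next, $\cos\psi=d-bc>0$ and $\sin\psi=b\sin\chi$, so $\cos\psi\ge c$. Hence $d\ge c(1+b)>\sqrt3\,b$.

Finally, $\sin\eta=d\sin\chi$ and its shifts show that
$$\sgn(\theta_{j-1}-\theta_{j+1})=\sgn(\theta_{j+2}-\theta_{j+3}).$$
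Choose the labels so that $\theta_2$ is largest and $\theta_4\ge\theta_0$. The cases $j=3$ and $j=2$ give $\theta_0\ge\theta_1\ge\theta_3$.
\end{proof}

The argument used for the star does not apply directly, because $V_j$ need not have the sign of $\theta_{j-1}-\theta_{j+1}$. We will correct this by subtracting a linear function of $u_j$. Put
$$g=\sin(\eta+\psi),\qquad h=bd(2c^2-1)-c,$$
and let $g_j,h_j$ be the same quantities formed at the vertex $q_j$. By \eqref{close},
\begin{equation}\label{g}
g=(d^2-b^2)\sin\chi,\qquad \cos(\eta+\psi)=c-2bd\sin^2\chi .
\end{equation}

\begin{lemma}\label{null}
The numbers $g_jh_j$ are the values at the sides $u_j$ of a real linear function.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{j<k}u_ju_k$ and $\Pi=\prod u_j$. When $u_0=1$, equations \eqref{sides} and \eqref{g} give $\Pi=e^{2i(\eta+\psi)}$ and
$$\Sigma=e^{2i\eta}+e^{2i\psi}-bd\,e^{i(\eta+\psi)}-1=e^{i(\eta+\psi)}(-h+ig).$$
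So $u_0\Sigma^2/\Pi=(h-ig)^2$. The left side is unchanged by rotations, and $\Sigma,\Pi$ are unchanged by shifts. Hence $g_jh_j=-\frac12\operatorname{Im}(u_j\Sigma^2/\Pi)$ for every $j$.
\end{proof}

\begin{lemma}\label{key}
Let $A=A_c$. There is a constant $C$ such that $V_0/g>Ch$ for every pentagon of convex type with $\chi\ne0$.
\end{lemma}

\begin{proof}
Both sides are unchanged by a reversal, so assume $\chi>0$. Put
$$a=\tfrac12A_c,\quad \epsilon=1-c,\quad S=\sin\sigma,\quad w=-\cos\sigma,\quad n=4S^2-1=bdp .$$
Then $1.55<a<1.6$ and $0<\epsilon<\frac17$.

\emph{Step 1: a lower bound for $V_0/g$.} The two diagonals at $q_0$ make the angle $\alpha-\beta$, so $E_0=p\sin(\alpha-\beta)$. Also $d^2-b^2=4S\sin(\alpha-\beta)$. With \eqref{E14} and \eqref{g} this gives
\begin{equation}\label{Q}
\frac{V_0}{g}=\frac{nT_0}{4S}\,(Q-1),\qquad Q=\frac{d_1^{-A}E_1-d_4^{-A}E_4}{E_1-E_4}.
\end{equation}
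Write $d_4/d_1=e^t$, so that $p\sinh t=2S\sin\chi$ and $p\cosh t=2+2cw$. Since $a>1$, we have $\sinh at>a\sinh t$ and $\cosh at>1-a+a\cosh t$. Hence
$$Q=p^{-a}(\cosh at+\tan\alpha\cot\chi\,\sinh at)>p^{-a}(1-a+aX),$$
where $pX=2+2cw+2cS\tan\alpha$. Substituting $S\tan\alpha=w+d/b$ and $d=bc+\cos\psi$, we find
$$X=2c\Big(1+\frac Dn\Big),\qquad D=d\cos\psi+\frac{bd\sin^2\chi}{c}.$$

\emph{Step 2: comparison with the symmetric pentagon having the same $\sigma$.} Define $\bar p$, $v$ and $\bar b>0$ by
$$\bar p=2+2w=p+2\epsilon,\qquad v=\frac n{\bar p}=4-\bar p-\frac1{\bar p},\qquad \bar b(\bar b+1)=v .$$
Here $1<\bar p<2+\sqrt3<\frac{15}4$ and $0<v<2$. We claim that $D\ge\bar b+1$.

The number $D_1=d\cos\psi=1+b\cos\eta$ satisfies $2D_1-1=d^2-b^2$ and
$$D_1(D_1-1)=bd\cos\psi\cos\eta=bd(c-bd\sin^2\chi).$$
By Lemma \ref{geom}, $d^2-b^2-bdc=\frac12(1+d^2-3b^2)\ge\frac12$. Therefore
$$D(D-1)\ge bd\Big(c+\frac{\sin^2\chi}{c}(d^2-b^2-bdc)\Big)\ge bd\,\frac{1+c^2}{2c}\ge bd=\frac np\ge v .$$
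Since $D>0$, the claim follows. Thus $X\ge c\bar X$, where
$$\bar X=2+\frac{2(\bar b+1)}n=2+\frac2{\bar b\bar p}.$$

Put $\bar Q=\bar p^{\,-a}(1-a+a\bar X)$. From $n\le3$ we get $\bar X>\frac83$, so
$$\frac{a\bar X}{1-a+a\bar X}<\frac{8a}{3+5a}<\frac76.$$
Also $(\bar p/p)^a\ge1+2a\epsilon/p\ge1+\frac45\epsilon$. Using $\epsilon<\frac17$, we obtain
\begin{equation}\label{QQ}
Q>(1+\tfrac45\epsilon)(1-\tfrac76\epsilon)\,\bar Q\ge(1-\tfrac12\epsilon)\,\bar Q .
\end{equation}

\emph{Step 3: convexity.} Both $\bar p$ and $\bar b$ are positive concave functions of $v\in(0,2)$, so products of their negative powers are log-convex. Hence
$$\Gamma(v)=\bar p(\bar Q-1)=(1+a)\,\bar p^{\,1-a}+2a\,\bar b^{-1}\bar p^{\,-a}-\bar p$$
is convex. The value $v=1$ corresponds to $\sigma=108\dg$, $\bar p=\tau^2$ and $\bar b=1/\tau$. There $\bar Q=\tau^{-2a}(1+\sqrt5\,a)=1$ by \eqref{Ac}, so $\Gamma(1)=0$. At the same point $d\bar p/dv=-\tau^2/\sqrt5$ and $d\bar b/dv=1/\sqrt5$, which gives
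$$\Gamma'(1)=\frac{\tau^2a}{\sqrt5}\cdot\frac{\sqrt5\,a+\sqrt5-2}{\sqrt5\,a+1}>\frac32 .$$
The last inequality holds because the expression increases with $a$ and exceeds $1.504$ at $a=1.55$.

Now $\Gamma(v)\ge\Gamma'(1)(v-1)$ and \eqref{QQ} imply
$$\bar p(Q-1)>\Gamma'(1)B,\qquad B=(1-\tfrac12\epsilon)(v-1)-\tfrac13\epsilon\bar p .$$
Let $T_*=1-\tau^{-A}>\frac34$ and $S_*=\sin108\dg$. By \eqref{Q},
$$\frac{V_0}g>C\kappa B,\qquad\text{where}\quad C=\frac{\Gamma'(1)T_*}{4S_*},\quad \kappa=\frac{T_0}{T_*}\cdot\frac{vS_*}{S}.$$

\emph{Step 4: the inequality $\kappa B\ge h$.} Substituting $bd=v(1+w)/(c+w)$ in the definition of $h$ gives
$$h=(1-\epsilon)(v-1)-\epsilon vJ,\qquad J=1+\frac{1+2cw}{c+w}.$$
We always have $J\ge1$, and $J\ge2$ when $\sigma\ge90\dg$. Since $4S^2=1+v\bar p$ and $4S_*^2=1+\tau^2$, and $\bar p$ decreases with $v$,
\begin{equation}\label{sqrt}
vS_*/S\le\sqrt v\ \text{ if }v\le1,\qquad vS_*/S\ge\sqrt v\ \text{ if }v\ge1 .
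\end{equation}
There are three cases.

Suppose $v<1$, so that $\sigma>108\dg$. Then $d<\tau$. Indeed, $d\ge\tau$ would give $b\ge d-1\ge1/\tau$, and so $\beta\le36\dg$ and $\alpha\le72\dg$. Hence $\kappa\le\sqrt v\le\frac12(1+v)$, and it is enough to prove
$$\tfrac12(1+v)\big((1-\tfrac12\epsilon)(1-v)+\tfrac54\epsilon\big)\le(1-\epsilon)(1-v)+2\epsilon v .$$
Both sides are affine in $\epsilon$, and the inequality is clear for $\epsilon=0$. For $\epsilon=\frac17$ it reduces to $26v^2-37v+17\ge0$, which holds because the discriminant is negative.

Suppose $v\ge1$ and $\kappa\ge1$. Then $\sigma\le108\dg$, and
$$\frac{\kappa\bar p}{3v}\le\frac{\bar p}{3T_*S}\le\frac89\tan\frac\sigma2\le J .$$
So $\kappa B\ge h$ holds term by term.

Suppose $v\ge1$ and $\kappa<1$. Since $\bar p\le\tau^2<3$, we have $B\ge h$ term by term. By \eqref{sqrt}, $T_0<T_*$, that is, $d<\tau$. We claim that $h\le0$. If $h>0$, then
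$$d(d-c)\ge d(d-\cos\psi)=bdc>\frac{c^2}{2c^2-1}\ge\frac1{c^2}\ge1+2\epsilon .$$
This gives $d^2-d-1>(2-d)\epsilon\ge0$, contrary to $d<\tau$. So $h\le0$, and $\kappa B\ge\kappa h\ge h$.
\end{proof}

\begin{theorem}\label{convex}
If $2\le A\le A_c$, the only central configuration of convex type is the regular pentagon with equal masses.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce}, the regular pentagon is central exactly for equal masses. Take any other pentagon of convex type, labelled as in \eqref{order}. We show that $G>0$.

First let $A=A_c$ and put $\tilde V_j=V_j-Cg_jh_j$. If $\theta_{j-1}=\theta_{j+1}$, then $V_j=g_j=0$. Otherwise Lemma \ref{key} applies at $q_j$. In both cases \eqref{g} gives $\sgn\tilde V_j=\sgn(\theta_{j-1}-\theta_{j+1})$. Hence
$$\tilde V_0\ge0,\qquad \tilde V_1\le0,\qquad \tilde V_4\le0,$$
and the last two are not both zero, because $\theta_2>\theta_3$.

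By \eqref{E} and \eqref{G}, we have $G=V_0\sin2\alpha-s_2V_1-s_3V_4$. The sides satisfy $u_0\sin2\alpha-s_2u_1-s_3u_4=0$. So Lemma \ref{null} gives
$$G=\tilde V_0\sin2\alpha-s_2\tilde V_1-s_3\tilde V_4>0 .$$

Now keep the pentagon fixed and vary $A$ in
$$\frac G{T_1T_4}=E_0E_1E_4\Big(\frac{T_0}{T_1}-\frac{T_0}{T_4}\Big)+s_2E_1E_2\,\frac{T_2}{T_4}-s_3E_3E_4\,\frac{T_3}{T_1}.$$
For $r>1$, the derivative of $\log(1-r^{-A})$ with respect to $\log r$ is $A/(r^A-1)$, which decreases with $A$. Thus $T_j/T_k$ is nonincreasing in $A$ whenever $\theta_j\ge\theta_k$. By \eqref{order}, each of the four terms above, taken with its sign, is nonincreasing in $A$. So $G>0$ for $A\le A_c$ as well.
\end{proof}

Lemmas \ref{K}, \ref{bif} and \ref{types} and Theorems \ref{nonconvex} and \ref{convex} now give the classification. The case $A=3$ is Conjecture 1 of \cite{DH}.

\begin{cor}\label{class}
For $2\le A\le A_c$, the equilateral pentagons that are central for some positive masses are the regular pentagon, the regular star, and $K_A$, up to cyclic relabelling. Their masses are given by \eqref{mass}. For every $A>A_c$ there are at least two more.
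\end{cor}

\section{Uniqueness for given masses}

We now return to arbitrary $A\ge2$.

\begin{lemma}\label{one}
Five given positive masses have at most one central configuration of convex type.
\end{lemma}

\begin{proof}
By \eqref{E} and \eqref{two}, $m_j/m_{j+1}=\rho(\varphi_j,\varphi_{j+1})$, where
$$\rho(x,y)=\frac{1-(2\cos\frac12x)^{-A}}{1-(2\cos\frac12y)^{-A}}\cdot\frac{\sin y+\sin(x+y)}{\sin x+\sin(x+y)} .$$
Here $0<x,y<120\dg$ and $x+y<180\dg$. Both factors exceed $1$ when $x<y$, and $\rho(y,x)=1/\rho(x,y)$. Hence $\sgn(m_j-m_{j+1})=\sgn(\theta_j-\theta_{j+1})$. Call $j$ a \emph{peak} if $\theta_j\ge\theta_{j\pm1}$. The peaks are then determined by the masses.

The $x$-derivative of the second factor of $\rho$ is
$$-\frac{\sin y\,\big(1+\cos x+\cos(x+y)\big)}{(\sin x+\sin(x+y))^2}.$$
So $\rho$ is strictly decreasing in $x$ and strictly increasing in $y$ on the part $\Omega$ of its domain where
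$$1+\min(\cos x,\cos y)+\cos(x+y)>0.$$
A point of $\Omega$ stays in $\Omega$ when either coordinate is decreased to a positive value. Suppose $(x,y)$ and $(x',y')$ are distinct points of $\Omega$ with $x'\ge x$ and $y'\le y$. Passing through $(x,y')$ shows that $\rho(x',y')<\rho(x,y)$. Thus two points of $\Omega$ with the same value of $\rho$ satisfy $\sgn(x'-x)=\sgn(y'-y)$.

The two turning angles on the side opposite a peak give a point of $\Omega$. To see this, suppose $0$ is a peak, and let $\varphi=\min(\varphi_1,\varphi_4)\ge\varphi_0$. By Lemma \ref{geom},
$$\alpha+|\chi|=180\dg-\varphi-\tfrac12\varphi_0\le180\dg-\tfrac34(\varphi+\varphi_0)<90\dg .$$
Projecting $u_4+u_0+u_1=de^{i\psi}$ onto $u_4$ and $u_1$ shows that the numbers $1+\cos\varphi_k+\cos(\varphi_2+\varphi_3)$, for $k=2,3$, are $d\cos(\alpha\mp\chi)$. Both are therefore positive.

Now take two solutions with turning angles $\varphi_j$ and $\varphi_j'$, and put $\delta_j=\sgn(\varphi_j'-\varphi_j)$. Choose the labels so that the first solution satisfies \eqref{order}. Then $2$ and $4$ are peaks of both, so $\delta_4=\delta_0$ and $\delta_1=\delta_2$.

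By \eqref{opp}, if the two ends of a side have the same $\delta$, then so does the opposite vertex. The side $40$ gives $\delta_2=\delta_0$, and then the side $01$ gives $\delta_3=\delta_0$. So all the $\delta_j$ are equal. Both sets of turning angles add up to $360\dg$, so all the $\delta_j$ are zero.
\end{proof}

\begin{theorem}\label{unique}
Let $A\ge2$ be real, and let the five masses be positive. If they are not all equal, at most one equilateral pentagon is a central configuration. If they are all equal there are exactly two, the regular pentagon and the regular star.
\end{theorem}

\begin{proof}
By Lemma \ref{types}, Theorem \ref{nonconvex} and Lemma \ref{one}, the only candidates are the regular star, the five cyclic relabellings of $K_A$, and at most one pentagon of convex type. The star requires equal masses, while the masses of $K_A$ are not all equal. This settles the case of equal masses.

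Suppose the masses are not all equal. They cannot be symmetric about two different vertices of the cycle, so at most one relabelling of $K_A$ occurs. It remains to show that the masses of $K_A$ admit no solution of convex type.

For $A\le A_c$ this follows from Theorem \ref{convex}. Let $A>A_c$. The masses of $K_A$ are unchanged by the reversal, so by Lemma \ref{one} a solution of convex type would be symmetric about $q_0$ and lie on the convex branch. Then $m_1/m_2<1.95$ by Lemma \ref{bif}, which contradicts Lemma \ref{K}.
\end{proof}

For $A>A_c$ we have not determined which masses admit a solution of convex type. The new solutions of Lemma \ref{bif} are symmetric, and we leave the following open.

\begin{question}
For $A>A_c$, does every central equilateral pentagon with positive masses have an axis of symmetry?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy and V. Kaloshin, \emph{Finiteness of central configurations of five bodies in the plane}, Ann. of Math. (2) \textbf{176} (2012), 535--588.

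\bibitem{AGL} M. Alvarez-Ram\'irez, A. Gasull, and J. Llibre, \emph{On the equilateral pentagonal central configurations}, arXiv:2204.03808 (2022).

\bibitem{CT} Z. Chen and Z. Tong, \emph{Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem}, arXiv:2610.16107 (2026).

\bibitem{DH} Y. Deng and M. Hampton, \emph{Equilateral chains and cyclic central configurations of the planar 5-body problem}, arXiv:2112.06755 (2021).

\bibitem{HM} M. Hampton and R. Moeckel, \emph{Finiteness of relative equilibria of the four-body problem}, Invent. Math. \textbf{163} (2006), 289--312.

\bibitem{Havel} T. F. Havel, \emph{Some examples of the use of distances as coordinates for Euclidean geometry}, J. Symbolic Comput. \textbf{11} (1991), 579--593.

\bibitem{HH} M. D. Hirschhorn and D. C. Hunt, \emph{Equilateral convex pentagons which tile the plane}, J. Combin. Theory Ser. A \textbf{39} (1985), 1--18.

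\bibitem{KM} M. Kapovich and J. Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. \textbf{42} (1995), 133--164.

\bibitem{LL} K. Liu and Y. Liu, \emph{Finiteness of planar central configurations of five bodies with positive masses}, arXiv:2610.28168 (2026).

\bibitem{smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

\bibitem{Tomar} T. S. Tomar, \emph{Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean}, arXiv:2610.13100 (2026).

\bibitem{Williams} W. L. Williams, \emph{Permanent configurations in the problem of five bodies}, Trans. Amer. Math. Soc. \textbf{44} (1938), 563--579.

\end{thebibliography}

\end{document}
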